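\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\def\eps{\varepsilon} \def\alp{\alpha} \def\sig{\sigma} \def\om{\omega} \def\gam{\gamma}
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\Q{{\mathbb Q}} \def\C{{\mathbb C}}
\def\ba{{\bf a}} \def\bb{{\bf b}} \def\bv{{\bf v}} \def\bw{{\bf w}}
\def\bx{{\bf x}} \def\by{{\bf y}} \def\bz{{\bf z}}
\def\cX{{\mathcal X}} \def\cI{{\mathcal I}}
\def\rme{{\rm e}} \def\rmh{{\rm h}} \def\tr{{\rm Tr}}

\begin{document}

\title[The Littlewood conjecture on algebraic subspaces]{The Littlewood conjecture on affine subspaces defined over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a real number field of degree $d\ge3$, let $k$ be a positive integer, and set $n=dk-1$.
We prove that
$$\inf_{Q\ge1}\,Q\cdot\Vert Q\alp_1\Vert\cdots\Vert Q\alp_n\Vert=0$$
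holds at every point $(\alp_1,\ldots,\alp_n)$ of every affine subspace of $\R^n$ of dimension $k-1$ defined over $E$.
The case $k=1$ is due to Cassels and Swinnerton-Dyer (1955) and Peck (1961).
The case $k\ge2$ gives, already for $n=5$, tuples of algebraic numbers of arbitrarily large degree which satisfy the Littlewood conjecture and, with $1$, are linearly independent over $\Q$.
We also establish a $p$-adic analogue, valid for $d\ge2$, and new cases of the conjecture of Cassels and Swinnerton-Dyer on products of linear forms.
\end{abstract}

\maketitle

\section{Introduction.}

Let $n\ge2$ be an integer and write $\Vert x\Vert$ for the distance from $x$ to $\Z$.
In dimension $n$, the Littlewood conjecture predicts that all real numbers $\alp_1,\ldots,\alp_n$ satisfy
$$
\inf_{Q\ge1}\,Q\cdot\Vert Q\alp_1\Vert\cdots\Vert Q\alp_n\Vert=0. \eqno\hbox{(Litn)}
$$
This has not been proved for any $n$. It is easy when $1,\alp_1,\ldots,\alp_n$ are linearly dependent over $\Q$, or when some $\alp_i$ has unbounded partial quotients, and it passes from a tuple to any tuple containing it.
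Einsiedler, Katok, and Lindenstrauss \cite{EKL} showed that the exceptions form a set of Hausdorff dimension zero, and pairs satisfying the conjecture can be built by means of continued fractions \cite{AB}.

Much less is known for algebraic numbers. Cassels and Swinnerton-Dyer \cite{CS} for $n=2$, and Peck \cite{Pe} in general, proved (Litn) when the $\alp_i$ all belong to one field of degree $n+1$. Peck even found infinitely many $Q$ with
$$
Q^{1/n}\max_{1\le i\le n}\Vert Q\alp_i\Vert\ll1,\qquad Q\cdot\Vert Q\alp_1\Vert\cdots\Vert Q\alp_n\Vert\ll\frac1{\log Q}\cdot \eqno\hbox{(1.1)}
$$
His theorem was recently refined by Bugeaud and de Mathan \cite{BdM} and by Dhanda, Flynn, and Haynes \cite{DFH}, and inhomogeneous versions are given in \cite{LS}. All these works deal with the same tuples, and the scarcity of examples is pointed out in \cite{BdM} and \cite{Li}. As far as we know, every tuple of algebraic numbers for which (Litn) has been verified either is linearly dependent with $1$ or contains one of Peck's tuples.

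Our main result replaces the field in Peck's theorem by a vector space over a field.

\begin{Theorem}
Let $E$ be a real number field of degree $d\ge3$. Let $\alp_1,\ldots,\alp_n$ be real numbers such that the vector space spanned over $E$ by $1,\alp_1,\ldots,\alp_n$ has dimension at most $(n+1)/d$. Then {\rm(Litn)} holds.
More precisely, for every $\eps>0$, there exists a real number $C$, depending only on $\alp_1,\ldots,\alp_n$, and $\eps$, such that, for every $X\ge1$, some positive integer $Q$ satisfies
$$
Q\le CX,\quad \max_{1\le i\le n}\Vert Q\alp_i\Vert\le CX^{-1/n},\quad Q\cdot\Vert Q\alp_1\Vert\cdots\Vert Q\alp_n\Vert<\eps. \eqno\hbox{\rm(1.2)}
$$
\end{Theorem}

Thus, if $n+1=dk$, then (Litn) holds at {\it every} point of every affine subspace of $\R^n$ of dimension $k-1$ defined over $E$. Peck's tuples are the subspaces of dimension $0$. The first new case is that of the lines of $\R^5$ defined over a cubic field. For instance, for every real number $\theta$, the tuple
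$$
\bigl(\theta,\ \sqrt[3]2\,\theta,\ \sqrt[3]4\,\theta,\ \theta+\sqrt[3]2,\ \theta+\sqrt[3]4\bigr) \eqno\hbox{(1.3)}
$$
satisfies the Littlewood conjecture. Take for $\theta$ an algebraic number of degree at least $7$ over $\Q(\sqrt[3]2)$, such as $\sqrt[7]3$. Then the five numbers (1.3) are, with $1$, linearly independent over $\Q$, and each of them has degree at least $7$, so that Peck's theorem applies to no subtuple. We may also take $\theta=\pi$, or any $\theta$ for which the five numbers have bounded partial quotients. By Schmidt's theory of winning sets \cite{Sc}, the latter $\theta$ form a set of full Hausdorff dimension.

In Peck's proof, the good rational approximations come from the units of $E$. This description is lost when $k\ge2$. However, units reappear as determinants over $E$ of integer matrices relating the approximations at two different scales. If (Litn) fails, then it follows from \cite{EKL} that, among $J$ scales, there are two at which the approximation lattices agree, up to a diagonal matrix, with an error smaller than any given power of $1/J$. The corresponding unit contradicts Baker's theorem on linear forms in logarithms.

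The principle of opposing an arithmetic separation of points to measure rigidity is used in \cite{ELMV} for periodic orbits, and it is combined with Baker's theorem in \cite{HH} for a mixed problem. The subspaces of Theorem 1.1 occur in the work of Shah and Yang \cite{SY} as obstructions to equidistribution. What is new here is that the determinant over $E$ supplies the separation at every point of these subspaces, whatever its Diophantine nature.

Let $p$ be a prime number, and normalize the $p$-adic absolute value by $|p|_p=1/p$. Following Einsiedler and Kleinbock \cite{EK}, who considered the case $n=1$, it is asked in \cite[Section 5]{BdM} whether all $\alp_1,\ldots,\alp_n$ in $\Q_p$ satisfy
$$
\inf\,|Q_0Q_1\cdots Q_n|\cdot|Q_0\alp_1-Q_1|_p\cdots|Q_0\alp_n-Q_n|_p=0, \eqno\hbox{(EKn)}
$$
the infimum being over nonzero integers $Q_0,\ldots,Q_n$. This is known for numbers in a field of degree $n+1$; see \cite{Teu,dM}. Here our method also covers quadratic fields.

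\begin{Theorem}
Let $n\ge2$, and let $E\subset\Q_p$ be a number field of degree $d\ge2$. Assume that $(1,\alp_1,\ldots,\alp_n)$ is a basis over $\Q$ of an $E$-vector subspace of $\Q_p$. Then {\rm(EKn)} holds.
More precisely, for every $\eps>0$, there exists $C$ such that, for every $X\ge1$, there are nonzero integers $Q_0,\ldots,Q_n$ with
$$
\max_{0\le i\le n}|Q_i|\le CX,\qquad \max_{1\le i\le n}|Q_0\alp_i-Q_i|_p\le X^{-(n+1)/n},
$$
and
$$
|Q_0Q_1\cdots Q_n|\cdot\max_{1\le i\le n}|Q_0\alp_i-Q_i|_p^n<\eps .
$$
\end{Theorem}

A conjecture going back to \cite{CS} asserts that, if a product of $n+1\ge3$ real linear forms in $n+1$ variables is bounded away from zero at the nonzero integer points, then it is proportional to a norm form of a totally real field. We confirm it under an assumption on one factor only.

\begin{Theorem}
Let $E$ be a real number field which is not totally real. Let $L_0$ be a real linear form in $n+1$ variables whose coefficients span over $\Q$ an $E$-vector subspace of $\R$. Then, for arbitrary real linear forms $L_1,\ldots,L_n$ in the same variables, we have
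$$
\inf_{\bx\in\Z^{n+1}\setminus\{0\}}|L_0(\bx)L_1(\bx)\cdots L_n(\bx)|=0 .
$$
\end{Theorem}

Our last result shows that the case $k\ge2$ really differs from Peck's. The inequalities (1.1) do not extend to it, and the constant $C$ in Theorem 1.1 must depend on $\eps$. It applies, for example, to the line (1.3).

\begin{Theorem}
Let $E$ be a real number field of degree $d\ge2$ and set $n=2d-1$. Let
$$\alp_i(\theta)=\beta_i+\beta'_i\theta,\quad \beta_i\in E,\quad \beta'_i\in E\setminus\{0\},\quad 1\le i\le n,$$
parametrize a line which lies in no rational affine hyperplane. There exists a real number $\theta$ with the following property. For every $C>0$, there is $c>0$ such that every positive integer $Q$ with $Q^{1/n}\max_i\Vert Q\alp_i(\theta)\Vert\le C$ satisfies $Q^{1/n}\min_i\Vert Q\alp_i(\theta)\Vert\ge c$.
\end{Theorem}

We set $N=n+1$ and number the coordinates from $0$ to $n$. For a vector or a matrix, $|\cdot|$ is the largest modulus of its entries. The constants implied by $\ll$, $\gg$, and $\asymp$ may depend on the data of the statement under consideration, but never on $X$, on $J$, or on the indices which vary in the proof.

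We prove Theorems 1.1 to 1.4 in Sections 2 to 5, in this order. Section 6 discusses the cases which escape our method.

\section{Proof of Theorem 1.1}

Let $n\ge2$. Set $G={\rm SL}_N(\R)$, let $A$ be the group of diagonal matrices in $G$ with positive entries, and let $\cX=G/{\rm SL}_N(\Z)$ be the space of unimodular lattices in $\R^N$. For $0<\eps<1$ and $C\ge1$, denote by $K(\eps,C)$ the set of lattices in $\cX$ containing no nonzero vector $\bv$ with
$$|\bv|<C,\qquad |v_0v_1\cdots v_n|<\eps .$$
This set is closed. The nonzero vectors of its lattices satisfy $|\bv|\ge\eps^{1/N}$, so it is compact by Mahler's criterion. It decreases when $C$ increases, and
$$K(\eps)=\bigcap_{C\ge1}K(\eps,C)$$
is compact and invariant under $A$. We use measure rigidity through the following known statement.

\begin{Lemma}
Every element $b$ of $A$ acts on $K(\eps)$ with zero topological entropy.
\end{Lemma}

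\begin{proof}
By \cite[Theorem 1.3 and Corollary 1.4]{EKL}, when $N\ge3$, an $A$-invariant ergodic probability measure on $\cX$ for which some one-parameter subgroup of $A$ has positive entropy is not compactly supported. We recall the deduction made in Part II of \cite{EKL}. If the lemma were false, the variational principle would give a $b$-invariant probability measure on $K(\eps)$ of positive entropy. Its averages over larger and larger boxes in $A$ have the same entropy. A weak limit of these averages is $A$-invariant, and it has positive entropy for $b$, by the upper semicontinuity of entropy proved there. One of its $A$-ergodic components then contradicts the quoted result.
\end{proof}

\begin{Lemma}
Let $0<\eps<1$, $\kappa>0$, and $r>0$. For every sufficiently large integer $J$, there exists $C\ge1$ with the following property. For any lattices $\Lambda_1,\ldots,\Lambda_J$ in $K(\eps,C)$, there are indices $j\ne j'$ and a matrix $u$ in $G$ such that
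$$
\Lambda_{j'}=u\Lambda_j,\qquad |u-I|<r,\qquad |u_{\mu\nu}|<J^{-\kappa}\quad(\mu\ne\nu). \eqno\hbox{\rm(2.1)}
$$
\end{Lemma}

\begin{proof}
The $J$-tuples of lattices for which the conclusion holds form an open subset of $\cX^J$. If this subset contains $K(\eps)^J$, then, by compactness, it contains $K(\eps,C)^J$ for some $C$. So we may assume that the $\Lambda_j$ are in $K(\eps)$.

Write $U(r)=\{u\in G:|u-I|<r\}$. Decreasing $r$ if necessary, we assume that $r<1$ and that $u\mapsto u\Lambda$ is injective on $U(\rme^nr)$ for every $\Lambda$ in $K(\eps)$. Fix a metric on $K(\eps)$, and $\delta>0$ such that two lattices at distance at most $\delta$ differ by an element of $U(r)$. Let $b$ be the element of $A$ with diagonal entries $\rme^{\mu-n/2}$, $0\le\mu\le n$, and put $S=\lceil\kappa\log J\rceil$.

Consider a family of points of $K(\eps)$, any two of which are taken to a distance greater than $\delta$ by some $b^s$ with $|s|\le S$. By Lemma 2.1, it has at most $\rme^{o(S)}=J^{o(1)}$ members. Hence, for $J$ large, there are $j\ne j'$ and matrices $u_s$ in $U(r)$ such that
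$$b^s\Lambda_{j'}=u_sb^s\Lambda_j,\qquad -S\le s\le S .$$
For $-S\le s<S$, both $bu_sb^{-1}$ and $u_{s+1}$ lie in $U(\rme^nr)$ and map $b^{s+1}\Lambda_j$ to $b^{s+1}\Lambda_{j'}$, so they are equal. Thus $u_s=b^sub^{-s}$, where $u=u_0$. Taking $s=\pm S$, we get $\rme^{S|\mu-\nu|}|u_{\mu\nu}|<1$ for $\mu\ne\nu$, and (2.1) follows.
\end{proof}

We now bring in the number field. Let $E=\Q(\eta)$, where $\eta$ is an algebraic integer of degree $d$, and let $\sig_0,\ldots,\sig_{d-1}$ be the complex embeddings of $E$. Let $M$ be a real $N\times N$ matrix annihilated by the minimal polynomial of $\eta$. A lattice $\Lambda$ is called {\it $M$-stable} if $M\Lambda\subset\Lambda$, and we assume that such a lattice exists. Then $\Q\Lambda$ is a vector space over $E$, on which $\eta$ acts as $M$. Its dimension is $k=N/d$.

Let $W_l\subset\C^N$ be the eigenspace of $M$ for the eigenvalue $\sig_l(\eta)$. It is isomorphic to $\Q\Lambda\otimes_{E,\sig_l}\C$. For a matrix $f$ commuting with $M$, denote by $D_l(f)$ the determinant of its restriction to $W_l$. If, moreover, $f$ preserves $\Q\Lambda$, then it is an $E$-linear map of this space, and
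$$
D_l(f)=\sig_l({\det}_Ef),\qquad 0\le l\le d-1. \eqno\hbox{(2.2)}
$$

The {\it blocks} of $M$ are the classes of the smallest equivalence relation on $\{0,\ldots,n\}$ for which $\mu$ and $\nu$ are equivalent whenever $M_{\mu\nu}\ne0$. For a block $B$, let $m_{B,l}$ be the multiplicity of $\sig_l(\eta)$ as an eigenvalue of $(M_{\mu\nu})_{\mu,\nu\in B}$. We call $M$ {\it admissible} if there are integers $c_0,\ldots,c_{d-1}$, not all zero, such that
$$
\sum_{l=0}^{d-1}c_l\,m_{B,l}=0\quad\hbox{for every block $B$.} \eqno\hbox{(2.3)}
$$
This holds in each of the following cases:
\begin{itemize}
\item[(a)] $M$ has fewer than $d$ blocks;
\item[(b)] $d\ge2$ and $M$ has rational entries, since then $m_{B,l}$ does not depend on $l$;
\item[(c)] $E$ is not totally real, since complex conjugate eigenvalues of a real matrix have the same multiplicity.
\end{itemize}
For an admissible $M$, we fix such integers. Summing (2.3) over the blocks gives
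$$
c_0+\cdots+c_{d-1}=0. \eqno\hbox{(2.4)}
$$
For an invertible matrix $f$ commuting with $M$, we put
$$\chi(f)=\prod_{l=0}^{d-1}D_l(f)^{c_l}.$$
If $a$ is an invertible diagonal matrix taking a constant value $a_B$ on each block $B$, then $a$ commutes with $M$ and $D_l(a)=\prod_Ba_B^{m_{B,l}}$. By (2.3), we then have
$$
\chi(a)=1. \eqno\hbox{(2.5)}
$$

\begin{Lemma}
Let $M$ be admissible, $0<\eps<1$, and $\kappa>0$. For every sufficiently large integer $J$, there exists $C\ge1$ with the following property. For any $M$-stable lattices $\Lambda_1,\ldots,\Lambda_J$ in $K(\eps,C)$, there are indices $j\ne j'$ and a matrix $u$ in $G$, commuting with $M$, such that
$$
\Lambda_{j'}=u\Lambda_j,\qquad \tfrac12\le|D_l(u)|\le2\quad(0\le l\le d-1),\qquad |\chi(u)-1|<J^{-\kappa}.
$$
\end{Lemma}

\begin{proof}
Apply Lemma 2.2 with $\kappa+1$ in place of $\kappa$, and with $r$ small in terms of $M$ and $\eps$. Since $\Lambda_j$ and $u\Lambda_j$ are $M$-stable, the matrix $u^{-1}Mu-M$ maps $\Lambda_j$ into itself. Its entries are $\ll r$. As $\Lambda_j$ lies in the compact set $K(\eps,1)$, it has a basis bounded in terms of $\eps$, and its nonzero vectors have norm at least $\eps^{1/N}$. For $r$ small, this basis must be mapped to $0$. Hence $u$ commutes with $M$. The bounds for $D_l(u)$ also hold for $r$ small.

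Comparing the entries of $uM$ and $Mu$, we find
$$|u_{\mu\mu}-u_{\nu\nu}|\cdot|M_{\mu\nu}|\ll J^{-\kappa-1},\qquad 0\le\mu,\nu\le n .$$
Therefore $|u-a|\ll J^{-\kappa-1}$ for some diagonal matrix $a$ which is constant on each block. The function $\chi$ is smooth near $I$ in the algebra of matrices commuting with $M$. So (2.5) yields $|\chi(u)-1|\ll J^{-\kappa-1}$, which suffices when $J$ is large.
\end{proof}

Denote by $\rmh$ the absolute logarithmic Weil height.

\begin{Lemma}
Let $\Gamma$ be a finitely generated multiplicative group of complex algebraic numbers. There exists $\kappa_0>0$ such that every $\gam\ne1$ in $\Gamma$ satisfies $|\gam-1|\ge(2+\rmh(\gam))^{-\kappa_0}$.
\end{Lemma}

\begin{proof}
The exponents of $\gam$ with respect to a fixed basis of $\Gamma$ modulo torsion are $\ll\rmh(\gam)$. By Baker's theorem (see \cite{Bu}), a product of powers of fixed algebraic numbers, with integer exponents at most $H\ge2$ in modulus, either equals $1$ or differs from $1$ by at least a fixed negative power of $H$.
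\end{proof}

The next lemma is the heart of the proof. For a real number $t$, put
$$a_t={\rm diag}(\rme^{-nt},\rme^t,\ldots,\rme^t).$$

\begin{Lemma}
Assume that $M$ is admissible and that $\{0\}$ is one of its blocks. Then, for every $\eps$ with $0<\eps<1$, there exists $C\ge1$ such that $K(\eps,C)$ contains no $M$-stable lattice.
\end{Lemma}

\begin{proof}
A lattice $g\Z^N$ is $M$-stable if and only if $g^{-1}Mg$ has integer entries, so the $M$-stable lattices form a closed subset of $\cX$. By compactness, it is enough to show that $K(\eps)$ contains none of them. Suppose that it contains one, say $\Lambda$.

Number the embeddings so that $M_{00}=\sig_0(\eta)$. The matrix $a_t$ is constant on the blocks, and
$$D_0(a_t)=\rme^{(k-N)t},\qquad D_l(a_t)=\rme^{kt},\quad 1\le l\le d-1 .$$
Let $\kappa_0$ be given by Lemma 2.4 for the group generated by the conjugates of the units of $E$. Put $T=|c_0|+\cdots+|c_{d-1}|$. The lattices $\Lambda_j=a_{jT}\Lambda$, $1\le j\le J$, are $M$-stable and belong to $K(\eps)$. For $J$ large, let $j,j'$, and $u$ be given by Lemma 2.3 with $\kappa=\kappa_0+1$.

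The matrix $f=a_{-j'T}\,u\,a_{jT}$ commutes with $M$ and satisfies $f\Lambda=\Lambda$. The eigenvalues of $f$ and $f^{-1}$ are algebraic integers, so $\om=\det_Ef$ is a unit of $E$. Set $t=(j-j')T$, so that $T\le|t|\le JT$. By (2.2), we have
$$
\bigl|\log|\sig_0(\om)|-(k-N)t\bigr|\le\log2,\quad \bigl|\log|\sig_l(\om)|-kt\bigr|\le\log2\quad(l\ge1). \eqno\hbox{(2.6)}
$$
In view of (2.2) and (2.5), the number
$$\gam=\prod_{l=0}^{d-1}\sig_l(\om)^{c_l}$$
equals $\chi(f)=\chi(u)$. Consequently,
$$
|\gam-1|<J^{-\kappa_0-1},\qquad \rmh(\gam)\ll J. \eqno\hbox{(2.7)}
$$

We claim that $\gam\ne1$. Choose $l_0$ with $c_{l_0}\ne0$, and an automorphism $\psi$ of $\overline{\Q}$ with $\psi\sig_{l_0}=\sig_0$. Since $\psi$ permutes the embeddings, (2.4) and (2.6) give
$$\bigl|\log|\psi(\gam)|+Nc_{l_0}t\bigr|\le T\log2 .$$
As $|Nc_{l_0}t|\ge3T$, we have $|\psi(\gam)|\ne1$, and the claim follows. For $J$ large, (2.7) now contradicts Lemma 2.4.
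\end{proof}

We can now prove the theorem. Its hypothesis implies $n\ge2$. We may assume $\eps<1$. It is enough to treat large $X$, since a solution for one value of $X$ serves for all smaller values once $C$ is enlarged.

If $1,\alp_1,\ldots,\alp_n$ are linearly dependent over $\Q$, then Dirichlet's theorem in dimension $n-1$ gives $Q\ll X$ with $\max_i\Vert Q\alp_i\Vert\ll X^{-1/(n-1)}$, and (1.2) follows. So we assume that they are independent. By counting dimensions, we see that their span over $\Q$ equals their span over $E$. In particular, $d$ divides $N$.

Let $\ba$ be the column vector with entries $1,\alp_1,\ldots,\alp_n$. A suitable integer multiple $\eta$ of a generator of $E$ is an algebraic integer such that
$$M_0\ba=\eta\ba$$
for a matrix $M_0$ with integer entries. No nonzero rational matrix annihilates $\ba$, so $M_0$ is annihilated by the minimal polynomial of $\eta$. In particular, $M_0$ is semisimple, and there is a real linear form $\phi$ with $\phi\circ M_0=\eta\phi$ and $\phi(\ba)=1$. Since $\phi(\bx)-x_0$ vanishes at $\ba$, there are real numbers $\lambda_i$ such that
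$$
\phi(\bx)=x_0+\sum_{i=1}^n\lambda_i(x_i-\alp_ix_0). \eqno\hbox{(2.8)}
$$
Hence the matrix $g$ defined by
$$g\bx=\bigl(\phi(\bx),\,x_1-\alp_1x_0,\,\ldots,\,x_n-\alp_nx_0\bigr)$$
lies in $G$. Put $M=gM_0g^{-1}$. The lattice $g\Z^N$ is $M$-stable, and $\{0\}$ is a block of $M$, because $g\ba=(1,0,\ldots,0)$ and $\phi\circ M_0=\eta\phi$.

Let us check that $\{1,\ldots,n\}$ is a single block. Otherwise, it is the disjoint union of two nonempty sets $B$ and $B'$, each a union of blocks. The subspace
$$\{\bx\in\R^N: x_i=\alp_ix_0\ \hbox{for $i$ in $B$}\}$$
is then stable under $M_0$, so its rational points form a vector space over $E$. As the $\alp_i$ are irrational, these are the rational points whose coordinates outside $B'$ vanish. Thus $d$ divides the cardinality of $B'$, and likewise that of $B$. Then $d$ divides both $n$ and $n+1$, which is absurd.

So $M$ has two blocks, and it is admissible by (a), since $d\ge3$. Let $C$ be given by Lemma 2.5. For $t=(\log X)/n$, the lattice $a_tg\Z^N$ is $M$-stable, hence outside $K(\eps,C)$. This means that some nonzero $\bx$ in $\Z^N$ satisfies
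$$
|\phi(\bx)|<CX,\quad \max_{1\le i\le n}|x_i-\alp_ix_0|<CX^{-1/n},\quad |\phi(\bx)|\prod_{i=1}^n|x_i-\alp_ix_0|<\eps .
$$
For $X$ large, the second inequality forces $x_0\ne0$ and, by (2.8), $|\phi(\bx)-x_0|\le1/2$. Then $Q=|x_0|$ is at most $2|\phi(\bx)|$, and it satisfies (1.2) with $2C$ and $2\eps$ in place of $C$ and $\eps$. This proves Theorem 1.1.

\section{Proof of Theorem 1.2}

We may assume $\eps<1$. A solution $(Q_0,Q_1,\ldots,Q_n)$ for the numbers $p^m\alp_i$ gives the solution $(p^mQ_0,Q_1,\ldots,Q_n)$ for the $\alp_i$, with $C$ and $\eps$ multiplied by $p^m$. So we may also assume that the $\alp_i$ lie in $\Z_p$.

Define $\ba$ as above. As before, there are an algebraic integer $\eta$ generating $E$ and an integer matrix $M$, annihilated by the minimal polynomial of $\eta$, such that $M\ba=\eta\ba$. This matrix is admissible by (b). For $s\ge0$, put
$$
H_s=\Z_p\ba+p^s\Z_p^N,\qquad \Lambda_s=\Z^N\cap H_s .
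$$
Thus $\Lambda_s$ consists of the integer points with $|x_0\alp_i-x_i|_p\le p^{-s}$ for $1\le i\le n$. It has index $p^{ns}$ in $\Z^N$, it is dense in $H_s$, and it is $M$-stable because $\eta$ is in $\Z_p$. The lattice $\Lambda'_s=p^{-ns/N}\Lambda_s$ is unimodular.

Let $\phi$ be a linear form on $\Q_p^N$ with $\phi\circ M=\eta\phi$ and $\phi(\ba)=1$, and let $\pi$ be the projection onto $\ker\phi$ along $\ba$. Let $b_s$ be the linear map which fixes $\ba$ and acts as $p^s$ on $\ker\phi$. It commutes with $M$. Choose $s_1\ge0$ with $p^{s_1}\phi(\Z_p^N)\subset\Z_p$. Then
$$
H_s=b_sH\quad(s\ge s_1),\qquad\hbox{where } H=\Z_p\ba+\pi(\Z_p^N). \eqno\hbox{(3.1)}
$$

\begin{Lemma}
There exist $J$ and $C$ such that any $J$ consecutive integers greater than $s_1$ include an integer $s$ with $\Lambda'_s\notin K(\eps,C)$.
\end{Lemma}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $E$, and let $\kappa_0$ be given by Lemma 2.4 for the group generated by the conjugates of the units of $\mathcal O[1/p]$. Take $J$ large, and let $C$ be given by Lemma 2.3 with $\kappa=\kappa_0+1$. If the assertion fails, then we find $s,s'>s_1$ with $0<|s-s'|<J$, and a matrix $u$ as in Lemma 2.3, such that $\Lambda'_s=u\Lambda'_{s'}$. Put $m=s-s'$ and $f=p^{nm/N}u$. Then $f\Lambda_{s'}=\Lambda_s$. Hence $f$ lies in ${\rm GL}_N(\Z[1/p])$, and $\om=\det_Ef$ is a unit of $\mathcal O[1/p]$. By (2.2),
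$$
\bigl|\log|\sig_l(\om)|\bigr|\ll J,\qquad 0\le l\le d-1. \eqno\hbox{(3.2)}
$$

Let $\tau_0,\ldots,\tau_{d-1}$ be the embeddings of $E$ into an algebraic closure $\Omega_p$ of $\Q_p$, where $\tau_0$ is the inclusion. By density, $fH_{s'}=H_s$. By (3.1), the map $b_s^{-1}fb_{s'}$ is an automorphism of $H$, so its eigenvalues have $p$-adic absolute value $1$. Taking its determinant on each eigenspace of $M$ in $\Omega_p^N$, and using the analogue of (2.2) over $\Omega_p$, we obtain
$$
|\tau_0(\om)|_p=p^{-(k-1)m},\qquad |\tau_l(\om)|_p=p^{-km},\quad 1\le l\le d-1. \eqno\hbox{(3.3)}
$$

Put $\gam=\prod_l\sig_l(\om)^{c_l}$. By (2.2) and (2.5), we have $\gam=\chi(f)=\chi(u)$. Together with (3.2) and (3.3), this shows that $\gam$ satisfies (2.7). Choose $l_0$ with $c_{l_0}\ne0$, and an embedding $\psi$ of $\overline{\Q}$ into $\Omega_p$ with $\psi\sig_{l_0}=\tau_0$. By (2.4) and (3.3),
$$|\psi(\gam)|_p=p^{c_{l_0}m}\ne1 .$$
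Thus $\gam\ne1$, and (2.7) contradicts Lemma 2.4 if $J$ is large enough.
\end{proof}

As before, we may assume that $X$ is large. By Lemma 3.1, there are an integer $s$ with $X\le p^{ns/N}\ll X$ and a nonzero point $\bx$ of $\Lambda_s$ such that
$$
|\bx|<Cp^{ns/N},\qquad |x_0x_1\cdots x_n|<\eps p^{ns}. \eqno\hbox{(3.4)}
$$
The integers $Q_i=x_i$ satisfy the three inequalities of the theorem, with a larger value of $C$. It remains to see that none of them is zero. Write $\min_i|\alp_i|_p=p^{-e}$. If some coordinate of $\bx$ vanishes, then the congruences defining $\Lambda_s$ show that $p^{s-e}$ divides $x_0$, and then every $x_i$. So $|\bx|\ge p^{s-e}$, which contradicts (3.4) for $s$ large. This proves Theorem 1.2.

\section{Proof of Theorem 1.3}

If the coefficients of $L_0$ are linearly dependent over $\Q$, then $L_0$ vanishes at a nonzero integer point. If the forms $L_0,\ldots,L_n$ are linearly dependent, then the result follows from Minkowski's theorem. We exclude these two cases. Then $N$ is a multiple of the degree $d$ of $E$, and $d\ge3$. After multiplying $L_n$ by a constant, we assume that the forms have determinant $1$.

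Arguing as in Section 2 and transposing, we find an algebraic integer $\eta$ generating $E$, an integer matrix $M_0$ annihilated by the minimal polynomial of $\eta$, and a real vector $\bw$, such that
$$L_0\circ M_0=\eta L_0,\qquad M_0\bw=\eta\bw,\qquad L_0(\bw)=1 .$$
Put $L'_i=L_i-L_i(\bw)L_0$ for $1\le i\le n$, and define $g$ in $G$ by
$$g\bx=\bigl(L_0(\bx),L'_1(\bx),\ldots,L'_n(\bx)\bigr).$$
Since $g\bw=(1,0,\ldots,0)$, the set $\{0\}$ is a block of $M=gM_0g^{-1}$. This matrix is admissible by (c).

Let $0<\eps<1$, and let $C$ be given by Lemma 2.5. For every $t>0$, the lattice $a_{-t}g\Z^N$ is $M$-stable. Hence there is a nonzero integer point $\bx$ with
$$
|L_0(\bx)|<C\rme^{-nt},\quad \max_{1\le i\le n}|L'_i(\bx)|<C\rme^t,\quad |L_0(\bx)L'_1(\bx)\cdots L'_n(\bx)|<\eps .
$$
Replacing each $L'_i$ by $L_i$ changes the last product by $\ll C^N\rme^{-2nt}\rme^{(n-1)t}=C^N\rme^{-Nt}$. For $t$ large, we get $|L_0(\bx)\cdots L_n(\bx)|<2\eps$. This proves Theorem 1.3.

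\section{Proof of Theorem 1.4}

We use a Cantor construction in the manner of \cite{BV}. Let $\sig_0$ be the identity embedding of $E$. Put $\bb=(1,\beta_1,\ldots,\beta_n)$ and $\bb'=(0,\beta'_1,\ldots,\beta'_n)$. No nonzero rational linear form vanishes at both $\bb$ and $\bb'$. Hence the map
$$(\xi,\xi')\longmapsto\bx=\tr(\xi\bb+\xi'\bb')$$
from $E^2$ to $\Q^N$ is onto, and so bijective, and the vectors $\sig_l(\bb),\sig_l(\bb')$ form a basis of $\C^N$. When $\bx$ is in $\Z^N$, the numbers $\xi$ and $\xi'$ have a bounded denominator. For $\theta$ in $[0,1]$, put
$$\delta(\bx,\theta)=|\bx-x_0(\bb+\theta\bb')|=\max_{1\le i\le n}|x_i-\alp_i(\theta)x_0| .$$
Expressing $\bx-x_0(\bb+\theta\bb')$ in the above basis, we obtain
$$
|\xi-x_0|,\ |\xi'-\theta\xi|,\ |\sig_l(\xi)|,\ |\sig_l(\xi')|\ \ll\ \delta(\bx,\theta),\qquad 1\le l\le d-1. \eqno\hbox{(5.1)}
$$

For $j\ge0$, the {\it intervals of level $j$} are the intervals $[m5^{-j},(m+1)5^{-j}]$ with $0\le m<5^j$. The {\it vectors of level $j$} are the $\bx$ in $\Z^N$ with $x_0>0$ and $5^j\le x_0^{N/n}<5^{j+1}$. Such a vector is {\it $q$-good} for an interval if $\delta(\bx,\theta)\le qx_0^{-1/n}$ for some $\theta$ in this interval.

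\begin{Lemma}
There are $\lambda>0$ and positive numbers $B_1,B_2,\ldots$ such that the following holds for all $j\ge0$.

{\rm(i)} Every interval of level $j$ contains at most two intervals of level $j+1$ for which some vector of level $j$ is $\lambda$-good.

{\rm(ii)} If no vector of level at most $j$ is $\lambda$-good for an interval $I$ of level $j+1$, then, for every integer $q\ge1$, at most $B_q$ vectors of level $j$ are $q$-good for $I$.
\end{Lemma}

\begin{proof}
Put $Y=5^{j/N}$, so that $Y^n\le x_0\ll Y^n$ for the vectors of level $j$.

(i) Let $\bx,\by$ be of level $j$, with associated pairs $(\xi,\xi')$ and $(\zeta,\zeta')$. Assume that $\delta(\bx,\theta)$ and $\delta(\by,\theta')$ are at most $\lambda/Y$, where $|\theta-\theta'|\le5^{-j}=Y^{-n-1}$. For $\lambda$ small, (5.1) gives $\xi\asymp\zeta\asymp Y^n$. It also shows that
$$\xi\zeta'-\xi'\zeta=\xi(\zeta'-\theta'\zeta)-\zeta(\xi'-\theta\xi)+\xi\zeta(\theta'-\theta)$$
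has modulus $\ll Y^{n-1}=Y^{2d-2}$, while its other $d-1$ conjugates have modulus $\ll\lambda^2Y^{-2}$. This number has a bounded denominator and its norm is $\ll\lambda^{2d-2}$, so it vanishes if $\lambda$ is small. Then $\xi'/\xi=\zeta'/\zeta$, and (5.1) gives $|\theta-\theta'|\ll\lambda5^{-j}$. For $\lambda$ small, we get $|\theta-\theta'|<5^{-j-1}$, whence (i).

(ii) Fix $\theta$ in $I$. The vectors in question satisfy $\delta(\bx,\theta)\ll q/Y$. Let $\bz$ be the difference of two of them, with $\bz\ne0$ and $z_0\ge0$. Either $z_0=0$ and $\delta(\bz,\theta)\ge1$, or $\bz$ has level at most $j$ and $\delta(\bz,\theta)>\lambda z_0^{-1/n}$. In both cases, $\delta(\bz,\theta)\gg\lambda/Y$. So the points $(x_i-\alp_i(\theta)x_0)_{1\le i\le n}$ lie in a cube of side $\ll q/Y$ and are at mutual distances $\gg\lambda/Y$. Their number is $\ll(q/\lambda)^n$.
\end{proof}

For each $q\ge1$, choose an integer $h_q\ge1$ with $2nB_q2^{1-h_q}\le2^{-q}$. We define families $\cI_j$ of intervals of level $j$, starting with $\cI_0=\{[0,1]\}$. To get $\cI_{j+1}$, we divide each interval of $\cI_j$ into five and delete
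\begin{itemize}
\item the intervals for which some vector of level $j$ is $\lambda$-good;
\item for each $q$ with $h_q\le j$, each $I$ in $\cI_{j+1-h_q}$, each vector $\bx$ of level $j-h_q$ which is $q$-good for $I$, and each $i$ with $1\le i\le n$, the intervals at distance less than $5^{-j-1}/2$ from the zero of $\theta\mapsto x_i-\alp_i(\theta)x_0$.
\end{itemize}
Each of these zeros causes at most two deletions. By Lemma 5.1, the cardinality $w_j$ of $\cI_j$ satisfies
$$w_{j+1}\ge3w_j-\sum_{q\,:\,h_q\le j}2nB_q\,w_{j+1-h_q}.$$
By induction, $w_{j+1}\ge2w_j$ for all $j$. Indeed, the previous inequalities of this kind give $w_{j+1-h_q}\le2^{1-h_q}w_j$, so the sum is at most $w_j$. Hence no $\cI_j$ is empty, and there is a real number $\theta$ which belongs to an interval of $\cI_j$ for every $j$.

Let $q\ge C$ be an integer, and let $Q$ satisfy $Q^{1/n}\max_i\Vert Q\alp_i(\theta)\Vert\le q$. Let $\bx$ be the vector formed by $Q$ and the integers nearest to the $Q\alp_i(\theta)$, and let $j$ be its level. It is $q$-good for an interval of $\cI_{j+1}$ containing $\theta$. By the definition of $\cI_{j+h_q+1}$, and since $5^j\le Q^{N/n}$, we have
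$$\Vert Q\alp_i(\theta)\Vert\ge\tfrac12|\beta'_i|\,Q\,5^{-j-h_q-1}\ge\tfrac12|\beta'_i|\,5^{-h_q-1}Q^{-1/n},\qquad 1\le i\le n .$$
This proves Theorem 1.4.

\section{Additional remarks}

When $n+1$ is prime, every tuple in Theorem 1.1 is either linearly dependent with $1$ or one of Peck's. In particular, we obtain nothing new for pairs, and the case of $(\sqrt2,\sqrt3)$ remains open.

We do not know whether Theorem 1.1 holds for $d=2$ and $n\ge3$. The matrix $M$ of Section 2 then has as many blocks as $E$ has embeddings, and it is not admissible. The simplest open case is that of the triples $(\sqrt2,\theta,\sqrt2\,\theta)$. In Theorem 1.2, the determinants are units of $\mathcal O[1/p]$ rather than of $\mathcal O$, and this larger group is what allows us to treat quadratic fields.

The norm forms of totally real fields show that the assumption on $E$ in Theorem 1.3 cannot simply be dropped. For a totally real field of degree $d$, the proof still applies whenever the matrix $M$ of Section 4 is admissible, in particular when it has fewer than $d$ blocks.

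Finally, Lemma 2.1 is not quantitative, and our proof gives no explicit bound for $C$ in terms of $\eps$. For the tuples of Theorem 1.1, we do not know whether
$$\liminf_{Q\to+\infty}\,Q\,(\log Q)\,\Vert Q\alp_1\Vert\cdots\Vert Q\alp_n\Vert$$
is always finite. By Theorem 1.4, this cannot in general be obtained from the integers $Q$ for which $Q^{1/n}\max_i\Vert Q\alp_i\Vert$ stays bounded.

\end{document}
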